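\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Sharp characterizations of parabolic reverse H\"older classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weight satisfies a parabolic reverse H\"older inequality as soon as small subsets of the lower half of every parabolic rectangle carry at most a fraction $\beta<1$ of the weight of the upper half. This range is optimal and replaces the range $\beta<2^{-n-p}$ of Kinnunen and Myyryl\"ainen. We also determine the sharp order of the reverse H\"older exponent and of the forward in time doubling constant, and prove a quantitative embedding into parabolic Muckenhoupt classes.
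\end{abstract}

\maketitle

\section{Introduction}

This paper sharpens the characterizations of parabolic reverse H\"older classes obtained by Kinnunen and Myyryl\"ainen~\cite{KM}. Parabolic weights were introduced by Kinnunen and Saari~\cite{KS1,KS2} in connection with doubly nonlinear equations. They are a higher dimensional counterpart of the one-sided weights studied by Sawyer~\cite{Saw} and by Cruz-Uribe, Neugebauer and Olesen~\cite{CNO}. Their main difficulty is that a set is always compared with a later set, on which the weight may be arbitrarily much larger.

Let $n\ge1$ and $1\le p<\infty$, and write $Q(x,L)$ for the closed axis-parallel cube in $\mathbb R^n$ with center $x$ and side length $L$. For a parabolic rectangle $R=R(x,t,L)=Q(x,L)\times(t-L^p,t+L^p)$ and a time lag $0\le\gamma<1$, set
\[
R^-(\gamma)=Q(x,L)\times(t-L^p,t-\gamma L^p),\qquad
R^+(\gamma)=Q(x,L)\times(t+\gamma L^p,t+L^p)
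\]
and $R^\pm=R^\pm(0)$. The class $RH_q^+$ consists of the weights for which
\begin{equation}\label{eq:RH}
\biggl(\dashint_{R^-}w^q\biggr)^{1/q}\le C\dashint_{R^+}w
\end{equation}
uniformly in $R$. By the main result of~\cite[Theorem~3.1]{KM}, a weight belongs to some $RH_q^+$ exactly when
\begin{equation}\label{eq:qual}
E\subset R^-,\quad |E|\le\alpha|R^-|\quad\Longrightarrow\quad w(E)\le\beta w(R^+)
\end{equation}
for some $0<\alpha<1$ and $0<\beta<2^{-n-p}$. The superlevel measure condition in that theorem carries the same restriction. In the classical theory any $\beta<1$ is enough~\cite{CF}. On the other hand, a dimensional restriction is unavoidable for weak reverse H\"older inequalities, where the two sides also involve different sets~\cite[Section~4]{KKM}. The measure conditions for parabolic Muckenhoupt weights in~\cite[Theorem~4.1]{KM2} are of another kind, as they concern subsets of the upper part.

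Our main result, Theorem~\ref{thm:main}, states that every $\beta<1$ is enough in both conditions, and that $\beta=1$ is not. The proof gives an explicit exponent. From it we deduce in Theorem~\ref{thm:FW} that \eqref{eq:RH} holds with
\[
q=1+\frac{c(n,p)}{[w]_{FW}},
\]
where $[w]_{FW}$ is the constant in the parabolic Fujii--Wilson condition of~\cite{KM}. This order is sharp. The classical version is due to Hyt\"onen and P\'erez~\cite{HyP}, see also~\cite{HPR}, and the one-sided version on the line to Mart\'in-Reyes and de la Torre~\cite{MT}.

It was left open in~\cite{KM} whether \eqref{eq:RH} implies forward in time doubling. Kong, Yang and Yuan~\cite{KYY} recently proved this for $p>1$ and concluded that $\bigcup_qRH_q^+=\bigcup_rA_r^+(\gamma)$ for $0<\gamma<1$. Their theorem is qualitative. We give a different proof that identifies the size of the constants. Let $K=(2^{n+4}[w]_{RH_q^+})^{q'}$, where a prime denotes the conjugate exponent. Theorem~\ref{thm:doubling} bounds the doubling constant by $\exp(CK^{p'})$, and the power $p'$ is optimal for every $p>1$. Theorem~\ref{thm:Ar} gives
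\[
\log[w]_{A_r^+(\gamma)}\le C\bigl(K^2+K^{p'}\gamma^{-1/(p-1)}\bigr),\qquad 0<\gamma\le\tfrac12,
\]
with $r\le CK^2$. This bound is sharp in both $K$ and $\gamma$ when $1<p\le2$, and it is sharp as $\gamma\to0$ for every $p>1$. It also yields a parabolic version of the double exponential estimates of Hagelstein and Parissis~\cite{HP} and of Hagelstein, Parissis and Saari~\cite{HPS}. For $p=1$ the identity of~\cite{KYY} fails, but Theorem~\ref{thm:p1} shows that a Muckenhoupt condition holds with a time lag of order $K$, and this order is optimal. We do not determine the best $r$, whose order lies between $K$ and $K^2$, nor whether the term $K^2$ is needed for $p>2$.

\section{Definitions and basic properties}

Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and $p$. Distances in $\mathbb R^n$ are taken in the maximum norm. A weight is a nonnegative function in $L^1_{\rm loc}(\mathbb R^{n+1})$, and we write $w(A)=\int_Aw$ and $w_A=\dashint_Aw=w(A)/|A|$.

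A \emph{box} of side length $\ell$ is a set $P=Q(x,\ell)\times(s-\ell^p,s)$. We call $s$ its top time and write $P^+=P+(0,\ell^p)$. Thus the pairs $(P,P^+)$ are exactly the pairs $(R^-,R^+)$. Boundaries of boxes are ignored when convenient. We use the Lebesgue differentiation theorem for parabolic rectangles, which applies also to sets filling a fixed proportion of a rectangle centered at the point. The forward in time maximal function is
\[
M^+f(z)=\sup_{P\ni z}\dashint_{P^+}|f|.
\]

\begin{definition}
Let $w$ be a weight, $1<q\le\infty$ and $0<\alpha,\beta<1$.
\begin{enumerate}[(i)]
\item $[w]_{RH_q^+}$ is the least $C\ge1$ for which \eqref{eq:RH} holds for all $R$, with the essential supremum on the left if $q=\infty$.
\item $[w]_{FW}$ is the least $C\ge1$ for which $\int_{R^-}M^+(w\chi_{R^-})\le Cw(R^+)$ for all $R$.
\item $w\in\A(\alpha,\beta)$ if \eqref{eq:qual} holds for all $R$ and all measurable $E$.
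\end{enumerate}
\end{definition}

In~\cite{KM}, condition \eqref{eq:qual} is written with strict inequalities. That version implies ours by monotone convergence. All these notions are invariant under translations, under the dilations $(x,t)\mapsto(\lambda x,\lambda^pt)$ and under multiplication of $w$ by a positive constant.

\begin{lemma}\label{lem:basic}
Let $w$ be a weight and $0<\alpha,\beta<1$.
\begin{enumerate}[(i)]
\item If $w\in RH_q^+$, then $w\in\A\bigl((\beta/[w]_{RH_q^+})^{q'},\beta\bigr)$.
\item If $w\in\A(\alpha,\beta)$, then $w(P)\le\lceil1/\alpha\rceil\beta w(P^+)$ for every box $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives $w(E)\le[w]_{RH_q^+}(|E|/|P|)^{1/q'}w(P^+)$ for $E\subset P$, which proves (i). For (ii), split $P$ into $\lceil1/\alpha\rceil$ sets of equal measure.
\end{proof}

The following weight will be used to test most of our estimates.

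\begin{lemma}\label{lem:model}
Let $\mu\ge1$ and $W(x,t)=e^{\mu x_1+t}$. Then $[W]_{RH_q^+}^{q'}\le2\mu$ for every $1<q\le\infty$, and $[W]_{FW}\le C\log(2\mu)$.
\end{lemma}

\begin{proof}
On an interval of length $y$, the supremum of the exponential function is at most $1+y$ times its average. Hence $\sup_{R^-}W\le\mu(1+L)(1+L^p)W_{R^-}$ for $R=R(x,t,L)$. Since $W_{R^-}=e^{-L^p}W_{R^+}$, we get
\[
\biggl(\dashint_{R^-}W^q\biggr)^{1/q}\le\Bigl(\sup_{R^-}W\Bigr)^{1/q'}W_{R^-}^{1/q}
\le\bigl(\mu(1+L)(1+L^p)e^{-L^p}\bigr)^{1/q'}W_{R^+}\le(2\mu)^{1/q'}W_{R^+}.
\]
For $1<q\le2$, the norm of $M^+$ on $L^q$ is at most $Cq'$, see~\cite[Section~3.4]{KM}. By H\"older's inequality, $[W]_{FW}\le Cq'[W]_{RH_q^+}$, and we take $q'=2+\log\mu$.
\end{proof}

\section{Optimal characterizations of $\bigcup_{q>1}RH_q^+$}

In this section $1\le p<\infty$.

\begin{theorem}\label{thm:main}
For a weight $w$, the following are equivalent.
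\begin{enumerate}[(i),itemsep=4pt]
\item $w\in RH_q^+$ for some $1<q<\infty$.
\item $w\in\A(\alpha,\beta)$ for some $0<\alpha,\beta<1$.
\item For some $0<\alpha,\beta<1$ and all parabolic rectangles $R$,
\[
w(R^-\cap\{\alpha w>w_{R^+}\})\le\beta w(R^+).
\]
\item For some $B\ge1$, some $0<\beta<1$ and all parabolic rectangles $R$,
\[
\int_{R^-}(w-Bw_{R^+})_+\le\beta w(R^+).
\]
\end{enumerate}
More precisely, there is $C_0=C_0(n,p)\ge2$ with the following property. If $w\in\A(\alpha,\beta)$, $0<\eta\le1$ and $\theta=(1+\eta)\beta<1$, then $w\in RH_q^+$ for every $1<q<\infty$ such that
\begin{equation}\label{eq:delta}
\frac1{q'}<\delta=\frac{\log(1/\theta)}{\log(C_0/(\alpha\eta))}.
\end{equation}
With $\beta=1$, none of (ii)--(iv) implies (i), even if the inequalities are strict.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Qualitative measure condition}

We show $(ii)\Rightarrow(i)$. The plan is to replace a set $E$ by a larger set $E'$ with $w(E)\le\theta w(E')$ and to iterate, in the spirit of the iterated halos in~\cite{HP,HPS}. If $E$ is covered by disjoint boxes $P$ in which it has small density, the boxes $P^+$ overlap wherever the scale changes, and this destroys the factor $\beta$. We therefore let the scale vary slowly in time and average over all time translates. This reduces the overlap to $1+\eta$.

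\begin{lemma}\label{lem:enlarge}
Let $w\in\A(\alpha,\beta)$ and $0<\eta\le1$. Let $Q$ be a cube of side length $1$, let $E\subset Q\times(a,b)$ be measurable with $|E|\le\alpha$, and set $\rho=(|E|/\alpha)^{p/(n+p)}$. Then there is a measurable set $E'\subset Q\times(a,b+2^{2p+1}\rho)$ such that
\[
|E'|\le\frac{C}{\alpha\eta}|E|\qquad\text{and}\qquad w(E)\le(1+\eta)\beta w(E').
\]
\end{lemma}

\begin{proof}
We take $Q$ to be half-open. Let $\mathcal D_j$ be its dyadic partition into cubes of side length $2^{-j}$, and let $\tau_j=2^{-jp}$. A $j$-box is a box $S\times I$ with $S\in\mathcal D_j$, where $I$ is any open interval of length $\tau_j$. Call it \emph{dense} if $|E\cap(S\times I)|>\alpha|S\times I|$. A dense $j$-box has $\tau_j<\rho\le1$. In particular $j\ge1$, so that $S$ has a parent $\widehat S\in\mathcal D_{j-1}$.

Let $\kappa=2^{-p-4}\eta$ and define on $Q\times\mathbb R$
\[
h(x,t)=\sup\bigl\{(\tau_{j-1}-\kappa\dist(t,I))_+:\ j\ge1,\ S\times I\text{ is a dense $j$-box},\ x\in\widehat S\bigr\},
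\]
with $\sup\emptyset=0$. This function is measurable, it is $\kappa$-Lipschitz in $t$, and $h\le\min\{1,2^p\rho\}$. Since $\alpha<1$, almost every point of $E$ lies in a dense box, and hence in $\Omega=\{h>0\}$. We set
\[
E'=\Omega\cap\bigl(Q\times(a,b+2^{2p+1}\rho)\bigr).
\]

We first estimate $|\Omega|$. For $j=1,2,\dots$, select a maximal family of pairwise disjoint dense $j$-boxes that do not meet the boxes selected earlier. Every dense $j$-box $S\times I$ meets a selected $i$-box $S'\times I'$ with $i\le j$. The contribution of $S\times I$ to $h$ then vanishes outside
\[
\widehat{S'}\times\{t:\dist(t,I')<(1+2^p/\kappa)\tau_i\}.
\]
Summing over the selected boxes gives $|\Omega|\le C\eta^{-1}\sum|S'\times I'|\le C|E|/(\alpha\eta)$.

On $\Omega$, let $u=-p^{-1}\log_2h\ge0$ and
\[
\varphi_j=(1-|u-j|)_+,\qquad\psi_j=(1+\eta/3-|u-j|)_+,\qquad j=0,1,\dots,
\]
and let $\varphi_j=\psi_j=0$ outside $\Omega$. At most three of the $\psi_j$ are nonzero at any point, and $\psi_j\le\varphi_j+\eta/3$. Therefore
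\begin{equation}\label{eq:partition}
\sum_j\varphi_j=\chi_\Omega\qquad\text{and}\qquad\sum_j\psi_j\le(1+\eta)\chi_\Omega.
\end{equation}
Note that $\varphi_j>0$ exactly where $\tau_{j+1}<h<\tau_{j-1}$. This has two consequences.
\begin{enumerate}[(a)]
\item $\varphi_j$ vanishes on every dense $j$-box, because $h\ge\tau_{j-1}$ there.
\item $\varphi_j(\cdot,t)$ is constant on every cube of $\mathcal D_j$. Indeed, $\varphi_j$ is a function of $\max\{h,\tau_{j+1}\}$. Only dense $i$-boxes with $i\le j+1$ affect this maximum, and for them $\widehat S$ is a union of cubes of $\mathcal D_j$.
\end{enumerate}

We claim that every $j$-box $P=S\times(s-\tau_j,s)$ satisfies
\begin{equation}\label{eq:onebox}
\int_{E\cap P}\varphi_jw\le\beta\int_{E'\cap P^+}\psi_jw.
\end{equation}
We may assume that $\varphi_j>0$ at some point of $E\cap P$. Then $P$ is not dense by (a). Moreover, $a<s<b+\tau_j$ and $\tau_{j+1}<2^p\rho$, so that $P^+\subset Q\times(a,b+2^{2p+1}\rho)$. Let $(x,t)\in P^+$, and let $(y,t')\in P$ satisfy $\varphi_j(y,t')>0$. By (b), we have $\varphi_j(x,t')=\varphi_j(y,t')$. Hence $h(x,t')>\tau_{j+1}$ and
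\[
|h(x,t)-h(x,t')|\le2\kappa\tau_j\le\frac\eta8h(x,t').
\]
It follows that $(x,t)\in\Omega$ and $|u(x,t)-u(x,t')|\le\eta/(7\log2)\le\eta/3$, which gives $\varphi_j(y,t')\le\psi_j(x,t)$. Thus $P^+\subset E'$ and $\sup_P\varphi_j\le\inf_{P^+}\psi_j$. Since $P$ is not dense, $w(E\cap P)\le\beta w(P^+)$, and \eqref{eq:onebox} follows.

Sum \eqref{eq:onebox} over $S\in\mathcal D_j$, integrate over $s\in\mathbb R$ and divide by $\tau_j$. Fubini's theorem gives $\int_E\varphi_jw\le\beta\int_{E'}\psi_jw$. Summing over $j$ and using \eqref{eq:partition} finishes the proof.
\end{proof}

Iteration turns the qualitative condition into a quantitative one.

\begin{theorem}\label{thm:quant}
Let $w\in\A(\alpha,\beta)$, $0<\eta\le1$ and $\theta=(1+\eta)\beta<1$. Let $\delta$ be as in \eqref{eq:delta} with $C_0=C_0(n,p)$ large enough. Then
\begin{equation}\label{eq:quant}
w(E)\le\frac1\theta\biggl(\frac{|E|}{|R^-|}\biggr)^\delta w(R)
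\end{equation}
for every parabolic rectangle $R$ and every measurable $E\subset R^-$. Moreover, $w\in RH_q^+$ whenever $1<q<\infty$ and $1/q'<\delta$.
\end{theorem}

\begin{proof}
We may assume that $R=R(0,0,1)$ and $|E|>0$. Let $C_0\ge2$ exceed the constant in Lemma~\ref{lem:enlarge} and satisfy
\begin{equation}\label{eq:C0}
2^{2p+1}\sum_{i=0}^\infty(2^{-i}/C_0)^{p/(n+p)}\le1.
\end{equation}
Let $A=C_0/(\alpha\eta)\ge2$, and choose an integer $k\ge0$ with $A^{-k-1}<|E|\le A^{-k}$. Starting from $E_0=E$, we apply Lemma~\ref{lem:enlarge} $k$ times to obtain sets $E_i$ with $|E_i|\le A^{i-k}$ and $w(E_i)\le\theta w(E_{i+1})$. This is possible because $|E_i|/\alpha\le2^{i+1-k}/C_0\le1$ for $i<k$. The same bound and \eqref{eq:C0} show that the upper endpoint of the time interval advances by at most $1$ in total. Hence $E_k\subset R$ and
\[
w(E)\le\theta^kw(R)=\theta^{-1}A^{-(k+1)\delta}w(R)\le\theta^{-1}|E|^\delta w(R).
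\]

For the second claim, we may assume that $w(R)=1$. Fix $d$ with $1/q'<d<\min\{\delta,1\}$, and let $G_\lambda=R^-\cap\{w>\lambda\}$. Since $|G_\lambda|\le w(G_\lambda)/\lambda$, estimate \eqref{eq:quant} with $d$ in place of $\delta$ gives
\[
w(G_\lambda)\le\min\bigl\{1,\theta^{-1/(1-d)}\lambda^{-d/(1-d)}\bigr\}.
\]
As $q-1<d/(1-d)$, the integral $\int_{R^-}w^q=(q-1)\int_0^\infty\lambda^{q-2}w(G_\lambda)\,d\lambda$ is bounded in terms of $q$, $d$ and $\theta$. Finally, $1=w(R)\le(1+\lceil1/\alpha\rceil)w(R^+)$ by Lemma~\ref{lem:basic}~(ii).
\end{proof}

\subsection{Superlevel and Gurov--Reshetnyak conditions}

We show $(i)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(ii)$. With $B=1$, condition (iv) is a parabolic Gurov--Reshetnyak condition. The full range $\beta<1$ corresponds to the classical result of Korenovskyy, Lerner and Stokolos~\cite{KLS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
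Theorem~\ref{thm:quant} gives $(ii)\Rightarrow(i)$ together with \eqref{eq:delta}. Assume (i). If $w(R^+)=0$, then $w(R^-)=0$. Otherwise
\[
w(R^-\cap\{\alpha w>w_{R^+}\})\le\Bigl(\frac{\alpha}{w_{R^+}}\Bigr)^{q-1}\int_{R^-}w^q\le\alpha^{q-1}[w]_{RH_q^+}^qw(R^+),
\]
so (iii) holds for small $\alpha$. Condition (iii) implies (iv) with $B=1/\alpha$. If (iv) holds and $E\subset R^-$, then $w(E)\le\beta w(R^+)+Bw_{R^+}|E|$, and thus $w\in\A\bigl(\frac{1-\beta}{2B},\frac{1+\beta}2\bigr)$.

Finally, let $w(x,t)=e^{x_1}$. Since $w>0$ and $w(R^-)=w(R^+)$, conditions (ii)--(iv) hold with $\beta=1$ and strict inequality. However, $(\dashint_{R^-}w^q)^{1/q}/w_{R^+}$ grows like $L^{1/q'}$ as $L\to\infty$, so (i) fails.
\end{proof}

\subsection{Fujii--Wilson condition}

We apply Theorem~\ref{thm:quant} to find the sharp reverse H\"older exponent. The next lemma rests on the reverse weak type inequality of Stein~\cite{St}, a parabolic form of which appears in~\cite[Section~3.4]{KM}. The set has to stay away from the bottom of the box, because $M^+$ detects it from earlier times.

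\begin{lemma}\label{lem:log}
Assume that $[w]_{FW}<\infty$. Let $P=Q\times(a,a+1)$ be a box of side length $1$, $0<\sigma\le1/2$ and $N>0$. If $E\subset Q\times(a+\sigma,a+1)$ is measurable and $|E|\le\sigma^{2n+4}e^{-N}$, then
\[
w(E)\le C_1[w]_{FW}N^{-1}w(P^+),\qquad C_1=C_1(n,p).
\]
\end{lemma}

\begin{proof}
We may assume that $w(E)=1$. Let $f=w\chi_E$, $\lambda_1=2(2/\sigma)^{n+1}$ and $\lambda_1<\lambda<e^N\lambda_1$. Then $\lambda|E|\le1/2$, so that $\int_{\{f>\lambda\}}f\ge1/2$.

Let $\mathcal D_j$ and $\tau_j$ be as in the proof of Lemma~\ref{lem:enlarge}. A cell of generation $j$ is a set $S\times I$, where $S\in\mathcal D_j$ and $I$ is a dyadic subinterval of $[a,a+1)$ of length $2^{-\lceil jp\rceil}\in(\tau_j/2,\tau_j]$. The cells form nested partitions of $P$. The maximal cells $V$ with $f_V>\lambda$ cover almost all of $\{f>\lambda\}$ and satisfy $f_V\le2^{n+p+1}\lambda$. Hence $|\bigcup V|\ge c/\lambda$.

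Let $V=S\times[s,s')$ be such a cell, of generation $j$. From $\frac12\tau_j^{n+1}\le|V|<1/\lambda_1$ we get $\tau_j<\sigma/2$. As $V$ meets $E$, the box $U=S\times(s-\tau_j,s)$ lies in $P$. Also $V\subset U^+$ and $|U^+|\le2|V|$, so that $M^+f>\lambda/2$ on $U$. On each line parallel to the time axis, $V$ lies in the concentric triple of $U$. Tripling every interval of a family increases the measure of its union by a factor of at most $3$. Therefore
\[
|P\cap\{M^+f>\lambda/2\}|\ge\Bigl|\bigcup U\Bigr|\ge\frac13\Bigl|\bigcup V\Bigr|\ge\frac c\lambda.
\]
Integration over $\lambda_1<\lambda<e^N\lambda_1$ yields $cN\le\int_PM^+f\le[w]_{FW}w(P^+)$.
\end{proof}

\begin{theorem}\label{thm:FW}
Assume that $F=[w]_{FW}<\infty$. Then $w\in\A(e^{-CF/\beta},\beta)$ for every $0<\beta<1$. Moreover, if $0<\varepsilon\le c/F$, then
\[
\biggl(\dashint_{R^-}w^{1+\varepsilon}\biggr)^{1/(1+\varepsilon)}\le6\dashint_Rw\le6F\dashint_{R^+}w
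\]
for every parabolic rectangle $R$. The range of $\varepsilon$ is optimal up to the value of $c$.
\end{theorem}

\begin{proof}
Let $P=Q\times(0,1)$ be a box of side length $1$. Let $N=3C_1F/\beta$, $\sigma=2^{-2n-4}e^{-N}$ and $Z=Q\times[1-\sigma,1)$. Lemma~\ref{lem:log} with $1/2$ in place of $\sigma$ gives $w(Z)\le\frac\beta3w(P^+)$. Let $E\subset P$ satisfy $|E|\le\sigma^{2n+4}e^{-N}$. We apply Lemma~\ref{lem:log} to $E\setminus Z$ in the box $Q\times(-\sigma,1-\sigma)$ and obtain
\[
w(E)\le w(Z)+\frac\beta3\bigl(w(Z)+w(P^+)\bigr)\le\beta w(P^+).
\]
Since $\sigma^{2n+4}e^{-N}\ge e^{-CF/\beta}$, the first claim follows.

With $\beta=1/4$ and $\eta=1$, we get \eqref{eq:quant} with $\theta=1/2$ and $\delta\ge2c/F$. Normalize so that $|R^-|=w(R)=1$. The set $G_\lambda=R^-\cap\{w>\lambda\}$ has measure at most $1/\lambda$, so $w(G_\lambda)\le\min\{1,2\lambda^{-\delta}\}$. For $\varepsilon\le\delta/2$ we conclude that
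\[
\int_{R^-}w^{1+\varepsilon}=\varepsilon\int_0^\infty\lambda^{\varepsilon-1}w(G_\lambda)\,d\lambda\le1+\frac{2\varepsilon}{\delta-\varepsilon}\le3.
\]
This gives the first inequality. The second follows from $w(R^-)\le Fw(R^+)$, which holds since $w\le M^+(w\chi_{R^-})$ almost everywhere in $R^-$.

For optimality, let $w(x,t)=|x_1|^{d-1}$ with $0<d\le1/2$. Then $M^+w\le4w/d$, as one sees by treating boxes of side length below and above $|x_1|/2$ separately. Thus $[w]_{FW}\le4/d$, while $w^{1+2d}$ is not locally integrable.
\end{proof}

\section{Forward in time doubling}

In the rest of the paper we assume that
\begin{equation}\label{eq:K}
w\in\A(1/K,2^{-n-4})\quad\text{with}\quad K\ge2.
\end{equation}
Every weight in Theorem~\ref{thm:main} satisfies \eqref{eq:K}. By Lemma~\ref{lem:basic}~(i) and Theorem~\ref{thm:FW}, we may take
\begin{equation}\label{eq:Kvalues}
K=(2^{n+4}[w]_{RH_q^+})^{q'}\qquad\text{or}\qquad K=e^{C[w]_{FW}}.
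\end{equation}
For the weight $W$ of Lemma~\ref{lem:model}, we may take $K=2^{n+5}\mu$.

By Lemma~\ref{lem:basic}~(ii), $w(P)\le(K-1)w(P^+)$ for every box. Since $\sum_{j<\lceil\theta\rceil}(K-1)^j\le K^\theta$, every cube $Q$ of side length $\ell$ satisfies
\begin{equation}\label{eq:time}
w\bigl(Q\times(s-\theta\ell^p,s)\bigr)\le K^\theta w\bigl(Q\times(s-\ell^p,s)\bigr),\qquad s\in\mathbb R,\ \theta\ge1.
\end{equation}

The next lemma moves the weight in space. As in the shifting theorem of~\cite{KYY}, a thin lateral layer is estimated by a small multiple of the weight of a later set. We remove this error term by a blow-up argument for a monotone function, in the manner of Borel's classical growth lemma. Write $Q^{[h]}=\{x:\dist(x,Q)\le h\}$.

\begin{lemma}\label{lem:lateral}
Assume \eqref{eq:K}. Let $Q$ be a cube of side length at least $\sigma>0$, and let $a<b$. Then
\[
w\bigl(Q^{[\sigma/(4nK)]}\times(a,b)\bigr)\le2w\bigl(Q\times(a,b+6\sigma^p)\bigr).
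\]
\end{lemma}

\begin{proof}
By scaling, we may assume that $\sigma=1$. Let $h_0=1/(4nK)$, $Z=Q\times(a,b+6)$ and
\[
g(x,t)=\dist(x,Q)+\frac{h_0}2(t-b)_+,\qquad\Gamma_s=\{t>a,\ g<s\},\qquad\phi(s)=w(\Gamma_s\cup Z).
\]
The function $\phi$ is finite and nondecreasing, and it suffices to show that $\phi(h_0)\le2\phi(0)$. We first prove that
\begin{equation}\label{eq:three}
\phi(s)\le\phi(s-h)+\frac1{16}\phi(s+h),\qquad0<h\le h_0,\quad h\le s\le3h_0.
\end{equation}
We have $\phi(s)-\phi(s-h)=w(\Sigma)$, where $\Sigma=\Gamma_s\setminus(\Gamma_{s-h}\cup Z)$. Since $s\le3h_0$, every point of $\Gamma_s$ with $x\in Q$ lies in $Z$. Thus $x\notin Q$ on $\Sigma$.

Let $\ell=h/h_0\le1$. For $k=0,1,\dots$, let $t_k=a+k\ell^p$, $I_k=(t_k,t_{k+1})$ and $r_k=s-\frac{h_0}2(t_k-b)_+$. Note that $h_0\ell^p\le h$. On $\Sigma_k=\Sigma\cap(\mathbb R^n\times I_k)$ we therefore have
\[
r_k-2h\le\dist(x,Q)<r_k.
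\]
Hence $\Sigma_k$ is empty unless $r_k>0$. If $r_k>0$, the spatial projection of $\Sigma_k$ lies in $Q_k=Q^{[r_k]}$, within distance $2h$ of its boundary. Cover $Q_k$ by subcubes $S$ of side length $\ell$ with overlap at most $2^n$ almost everywhere. The relative measure of $\Sigma_k$ in each box $S\times I_k$ is at most $2n\cdot2h/\ell=1/K$. Now \eqref{eq:K} gives
\[
w(\Sigma_k)\le2^{-n-4}\sum_Sw(S\times I_{k+1})\le\frac1{16}w(Q_k\times I_{k+1}).
\]
The sets $Q_k\times I_{k+1}$ are pairwise disjoint, and $g<s+h_0\ell^p\le s+h$ on them. Summing over $k$ proves \eqref{eq:three}.

Call a pair $(s,h)$ \emph{steep} if $0<h\le s$, $s+2h\le3h_0$ and $\phi(s)>2\phi(s-h)$. For a steep pair we have $h\le h_0$, and \eqref{eq:three} gives $\phi(s+h)>8\phi(s)$. Consequently $(s',h/2)$ is steep for $s'=s+h/2$ or for $s'=s+h$, and in either case $\phi(s')>2\phi(s)$. If $(h_0,h_0)$ were steep, iteration would give $\phi(3h_0)\ge2^k\phi(h_0)>0$ for all $k$. This contradicts the finiteness of $\phi(3h_0)$.
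\end{proof}

We combine the lemma with a chaining argument.

\begin{lemma}\label{lem:chain}
Assume \eqref{eq:K}. Let $P=Q\times(-1,0)$ be a box of side length $1$, and let $P'=Q(x,\ell)\times(\tau-\ell^p,\tau)$ with $0<\ell\le1$ and $\dist(x,Q)\le1/4$. Then the following estimates hold with $m=CK\log K$.
\begin{enumerate}[(i)]
\item If $p>1$ and $0<\tau\le2$, then $w(P)\le\exp\bigl(CK^{p'}\tau^{-1/(p-1)}\bigr)(2/\ell)^mw(P')$.
\item If $p=1$ and $48nK\le\tau\le52nK$, then $w(P)\le(2/\ell)^mw(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $J\ge1$ with $2^{-J}<\ell\le2^{1-J}$. Let $Q_0=Q$, $Q_k=Q(x,2^{-k})$ for $0<k<J$, and $Q_J=Q(x,\ell)$. Consecutive cubes intersect, so $Q_k\subset Q_{k+1}^{[2^{-k}]}$. Suppose that numbers $\theta_k>0$ and integers $N_k$, $0\le k<J$, satisfy
\begin{equation}\label{eq:choice}
\sum_{k=0}^{J-1}\theta_k2^{-kp}=\tau,\qquad N_k\ge8nK,\qquad6(4nK)^pN_k^{1-p}\le\theta_k.
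\end{equation}
Let $s_0=0$ and $s_{k+1}=s_k+\theta_k2^{-kp}$, and let $P_k$ be the box over $Q_k$ with top time $s_k$. Then $P_0=P$ and $P_J=P'$.

The number $\sigma=4nK2^{-k}/N_k$ does not exceed the side length of $Q_{k+1}$, and $6N_k\sigma^p\le s_{k+1}-s_k$. We apply Lemma~\ref{lem:lateral} $N_k$ times with this $\sigma$, and then \eqref{eq:time}, to get
\[
w(P_k)\le2^{N_k}w\bigl(Q_{k+1}\times(s_k-2^{-kp},s_{k+1})\bigr)\le2^{N_k}K^{2^p(1+\theta_k)}w(P_{k+1}).
\]
If $\theta_k\le CK$ for all $k$, then $J\le\log_2(2/\ell)$ gives
\begin{equation}\label{eq:chain}
w(P)\le2^{\sum_kN_k}(2/\ell)^{CK\log K}w(P').
\end{equation}

In case (i), let $\theta_k=\min\{2^{k(p-1)-1}\tau,K\}$ for $k\ge1$. These terms contribute at most $\tau/2$ to the sum in \eqref{eq:choice}, which then determines $\theta_0\in[\tau/2,\tau]$. The least admissible $N_k$ satisfies
\[
N_k\le C\bigl(K+K^{p'}\theta_k^{-1/(p-1)}\bigr)\le C\bigl(K+2^{-k}K^{p'}\tau^{-1/(p-1)}\bigr).
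\]
Thus $\sum_kN_k\le CKJ+CK^{p'}\tau^{-1/(p-1)}$, and \eqref{eq:chain} proves (i).

In case (ii), let $\theta_k=24nK$ for $k\ge1$. Then $24nK\le\theta_0\le52nK$, and $N_k=\lceil8nK\rceil$ is admissible. Again the claim follows from \eqref{eq:chain}.
\end{proof}

As in~\cite{KM}, let $\frac12R^+(\gamma)$ be the rectangle concentric with $R^+(\gamma)$ that has spatial side length $L/2$ and time length $(1-\gamma)(L/2)^p$.

\begin{theorem}\label{thm:doubling}
Let $p>1$ and $0\le\gamma\le1/2$, and assume \eqref{eq:K}. Then
\[
w(R^-(\gamma))\le\exp(CK^{p'})\,w\bigl(\tfrac12R^+(\gamma)\bigr)
\]
for every parabolic rectangle $R$. In particular, the logarithm of the doubling constant of $w\in RH_q^+$ is at most $C(n,p,q)[w]_{RH_q^+}^{p'q'}$. The power $p'q'$ cannot be decreased.
\end{theorem}

\begin{proof}
Let $R=R(0,0,1)$. The set $\frac12R^+(\gamma)$ contains a box $P'$ over $Q(0,1/4)$ with top time in $[1/2,1]$. Apply Lemma~\ref{lem:chain}~(i) with $P=R^-$, and note that $K\log K\le CK^{p'}$.

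For optimality, let $W$ be as in Lemma~\ref{lem:model} and $R=R(0,0,L)$. We have $x_1>3L/8$ on one eighth of $R^-(\gamma)$, and $x_1\le L/4$ on $\frac12R^+(\gamma)$. With $L^{p-1}=\mu/32$, this gives
\[
\frac{W(R^-(\gamma))}{W(\frac12R^+(\gamma))}\ge\frac18\exp\Bigl(\frac{\mu L}8-2L^p\Bigr)=\frac18\exp(c\mu^{p'}).
\]
Since $[W]_{RH_q^+}^{q'}\le2\mu$, the claim follows by letting $\mu\to\infty$.
\end{proof}

\section{Quantitative embedding into parabolic Muckenhoupt classes}

In this section we pass from Lemma~\ref{lem:chain} to the integrability of negative powers of $w$. The argument in~\cite[Section~5]{KM} requires \eqref{eq:qual} with $\beta$ small in terms of the doubling constant, which may be exponentially large in $K$. We avoid this by stopping along a backward paraboloid.

\begin{definition}
Let $1<r<\infty$ and $0<\gamma<1$. We write $w\in A_r^+(\gamma)$ if
\[
[w]_{A_r^+(\gamma)}=\sup_R\biggl(\dashint_{R^-(\gamma)}w\biggr)\biggl(\dashint_{R^+(\gamma)}w^{1/(1-r)}\biggr)^{r-1}<\infty.
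\]
Since weights may vanish, such products are taken to be zero when the first factor is zero.
\end{definition}

Let $T=16nK$. For $z=(x,t)$ and $\ell>0$, consider the box
\[
P(z,\ell)=Q(x,\ell)\times\bigl(t-(T+1)\ell^p,t-T\ell^p\bigr).
\]

\begin{lemma}\label{lem:stop}
Assume \eqref{eq:K}. Let $P=P(z,\ell)$, and suppose that $w_P=\lambda>0$ and $w_{P(z,\ell')}\le\lambda$ for $0<\ell'<\ell$. Then
\[
\lambda|P|\le2w(P\cap\{w\le K\lambda\}).
\]
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $\ell=1$, so that $P^+=Q(0,1)\times(-T,1-T)$. Let $Q'=Q(0,1-4/T)$. Lemma~\ref{lem:lateral} with $\sigma=1/2$ gives
\[
w(P^+)\le2w\bigl(Q'\times(-T,4-T)\bigr).
\]
For $i=1,\dots,8$, define $\ell_i<1$ by $\ell_i^p=1-i/(2T)$. Then $\ell_i\ge\ell_i^p\ge1-4/T\ge1/2$, and so $P(0,\ell_i)$ contains $Q'\times(-T+\frac{i-1}2,-T+\frac i2)$. As $w(P(0,\ell_i))\le\lambda$, we obtain $w(P^+)\le16\lambda$. The set $E=P\cap\{w>K\lambda\}$ has measure at most $1/K$. By \eqref{eq:K}, $w(E)\le2^{-n}\lambda\le w(P)/2$.
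\end{proof}

We use the metric
\[
\varrho\bigl((x,t),(y,s)\bigr)=\max\bigl\{|x-y|_\infty,(|t-s|/(2T))^{1/p}\bigr\}
\]
and write $D_\ell=\{z:\varrho(z,D)<\ell\}$. Its open balls satisfy $P(z,\ell)\subset B(z,\ell)$ and $|B(z,5\ell)|\le CK|P(z,\ell)|$.

\begin{lemma}\label{lem:negative}
Assume \eqref{eq:K}. Let $D$ be a nonempty bounded measurable set and $\ell_0,\lambda_0,m>0$. Suppose that
\begin{equation}\label{eq:lower}
w_{P(z,\ell)}\ge\lambda_0(\ell/\ell_0)^m\qquad\text{for all }z\in D_{\ell_0}\text{ and }0<\ell\le\ell_0.
\end{equation}
Then $\int_Dw^{-\varepsilon}\le2|D_{2\ell_0}|\lambda_0^{-\varepsilon}$ for $0<\varepsilon\le\min\{1/m,c/K^2\}$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_0=1$. Let $G=D_{2\ell_0}$, $d(z)=\varrho(z,D)/\ell_0$ and $0<\eta<1$, and set
\[
v=\max\{w,d^m,\eta\},\qquad\widetilde v=\max\{w/K,(d/2)^m,\eta\}.
\]
Let $0<\lambda<1$, and let $z$ be a Lebesgue point of $w$ with $v(z)<\lambda$. Then $\eta<\lambda$ and $d(z)<\lambda^{1/m}<1$. The function $\ell\mapsto w_{P(z,\ell)}$ is continuous and tends to $w(z)<\lambda$ as $\ell\to0$. By \eqref{eq:lower}, it attains the value $\lambda$ for the first time at some $\ell_z\le\ell_0\lambda^{1/m}$. Thus Lemma~\ref{lem:stop} applies to $P_z=P(z,\ell_z)$. Moreover, $d<2\lambda^{1/m}$ on $P_z$, and hence
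\[
P_z\cap\{w\le K\lambda\}\subset G\cap\{\widetilde v\le\lambda\}.
\]
By the Vitali covering lemma, there are pairwise disjoint balls $B(z_i,\ell_{z_i})$ whose fivefold dilates cover almost all of $\{v<\lambda\}$. Therefore
\[
|\{v<\lambda\}|\le CK\sum_i|P_{z_i}|\le\frac{CK}\lambda w(G\cap\{\widetilde v\le\lambda\}).
\]
We integrate this estimate and use $w\le K\widetilde v$ and $v\le2^mK\widetilde v$ to get
\begin{align*}
\int_Gv^{-\varepsilon}
&\le|G|+\varepsilon\int_0^1\lambda^{-\varepsilon-1}|\{v<\lambda\}|\,d\lambda\\
&\le|G|+CK\varepsilon\int_Gw\,\widetilde v^{-1-\varepsilon}
\le|G|+CK^2\varepsilon(2^mK)^\varepsilon\int_Gv^{-\varepsilon}.
\end{align*}
The last integral is finite because $v\ge\eta$. In the stated range of $\varepsilon$ we have $(2^mK)^\varepsilon\le4$, and the coefficient of this integral is at most $1/2$ if $c$ is small. Hence $\int_Gv^{-\varepsilon}\le2|G|$. Since $v=\max\{w,\eta\}$ on $D$, we conclude by letting $\eta\to0$.
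\end{proof}

\begin{theorem}\label{thm:Ar}
Let $p>1$ and assume \eqref{eq:K}. There is $C_2=C_2(n,p)$ such that, with $r=1+C_2K^2$, we have $w\in A_r^+(\gamma)$ for every $0<\gamma<1$ and
\begin{equation}\label{eq:Ar}
\log[w]_{A_r^+(\gamma)}\le C\bigl(K^2+K^{p'}\gamma^{-1/(p-1)}\bigr),\qquad0<\gamma\le\tfrac12.
\end{equation}
In particular, $\log[w]_{A_r^+(\gamma)}\le e^{C[w]_{FW}}\gamma^{-1/(p-1)}$ for these $\gamma$ and some $r\le e^{C[w]_{FW}}$.
\end{theorem}

\begin{proof}
Since $R^\pm(\gamma)\subset R^\pm(1/2)$ for $\gamma\ge1/2$, it suffices to prove \eqref{eq:Ar}. We may assume that $R=R(0,0,1)$ and $w(R^-)>0$. Let
\[
D=R^+(\gamma),\qquad\ell_0=\frac14\Bigl(\frac\gamma{2T}\Bigr)^{1/p},\qquad\Lambda=K^{p'}\gamma^{-1/(p-1)}=K\Bigl(\frac K\gamma\Bigr)^{1/(p-1)}.
\]
Then $|D|\ge1/2$ and $|D_{2\ell_0}|\le2^n$. Let $z=(x,t)\in D_{\ell_0}$ and $0<\ell\le\ell_0$. We have $\dist(x,Q(0,1))\le1/4$. Since $2T\ell_0^p\le\gamma/4$, the top time of $P(z,\ell)$ lies in $(\gamma/2,2)$. Lemma~\ref{lem:chain}~(i) gives
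\[
w_{P(z,\ell)}\ge w(P(z,\ell))\ge e^{-C\Lambda}(\ell/2)^mw(R^-),\qquad m=CK\log K.
\]
Moreover, $m\log(2/\ell_0)\le CK\log^2(K/\gamma)\le C\Lambda$. Thus \eqref{eq:lower} holds with $\lambda_0=e^{-C\Lambda}w(R^-)$ for a larger $C$. If $C_2$ is large, Lemma~\ref{lem:negative} applies with $\varepsilon=1/(C_2K^2)=1/(r-1)$ and yields
\[
\biggl(\dashint_{R^-(\gamma)}w\biggr)\biggl(\dashint_{R^+(\gamma)}w^{-\varepsilon}\biggr)^{1/\varepsilon}
\le2w(R^-)\,2^{(n+2)/\varepsilon}\lambda_0^{-1}\le\exp(CK^2+C\Lambda).
\]
The last claim follows from \eqref{eq:Kvalues}.
\end{proof}

We test \eqref{eq:Ar} with the weight $W$ of Lemma~\ref{lem:model}, for which $K=2^{n+5}\mu$. Let $R=R(0,0,L)$. We have $x_1>L/4$ on a quarter of $R^-(\gamma)$, and the average of $\log W$ over $R^+(\gamma)$ is at most $L^p$. Jensen's inequality gives
\begin{equation}\label{eq:test}
[W]_{A_r^+(\gamma)}\ge\frac14\exp\Bigl(\frac{\mu L}4-2L^p\Bigr)
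\end{equation}
for all $p\ge1$, $r>1$ and $0<\gamma<1$. If $\gamma\le1/2$, we may instead restrict the two averages to the part where $x_1>L/4$ and $-2\gamma L^p<t<-\gamma L^p$, and to its reflection in the origin. This gives
\[
[W]_{A_r^+(\gamma)}\ge\Bigl(\frac\gamma4\Bigr)^r\exp\Bigl(\frac{\mu L}2-4\gamma L^p\Bigr).
\]
For $p>1$ we choose $L^{p-1}=\mu/16$ and $L^{p-1}=\mu/(16\gamma)$, respectively, and obtain
\[
\log[W]_{A_r^+(\gamma)}\ge\max\bigl\{cK^{p'}-\log4,\ cK^{p'}\gamma^{-1/(p-1)}-r\log(4/\gamma)\bigr\}.
\]
The second lower bound matches \eqref{eq:Ar} as $\gamma\to0$. If $p\le2$, then $r=1+C_2K^2\le CK^{p'}$, so it matches \eqref{eq:Ar} for all $\gamma\le\gamma_0(n,p)$. The first lower bound covers $\gamma_0\le\gamma\le1/2$ for large $K$. Together with $[W]_{FW}\le C\log(2\mu)$, the first bound also shows that the double exponential dependence on the Fujii--Wilson constant is necessary for every $p>1$. Finally, $r$ must grow at least linearly in $K$. Indeed, $w=|x_1|^\mu$ has $[w]_{RH_\infty^+}\le2(\mu+1)$, and $w^{1/(1-r)}$ is not locally integrable for $r\le\mu+1$.

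We close with the case $p=1$, in which the time lag has to depend on the weight.

\begin{theorem}\label{thm:p1}
Let $p=1$ and assume \eqref{eq:K}. Let $\tau=50nK$ and $r=1+C_2K^2$ with $C_2=C_2(n)$ large enough. Then
\[
\biggl(\dashint_{R^-}w\biggr)\biggl(\dashint_{R^++(0,\tau L)}w^{1/(1-r)}\biggr)^{r-1}\le e^{CK^2}
\]
for every $R=R(x,t,L)$. The order of $\tau$ is optimal, and $RH_\infty^+$ is not contained in $\bigcup_{r>1}\bigcup_{0<\gamma<1}A_r^+(\gamma)$.
\end{theorem}

\begin{proof}
Let $R=R(0,0,1)$ with $w(R^-)>0$, and let $D=R^++(0,\tau)$ and $\ell_0=1/(8T)$. Then $|D|=1$ and $|D_{2\ell_0}|\le2^{n+1}$. For $z\in D_{\ell_0}$ and $0<\ell\le\ell_0$, the top time of $P(z,\ell)$ lies in $(\tau-1,\tau+2)\subset[48nK,52nK]$. By Lemma~\ref{lem:chain}~(ii), estimate \eqref{eq:lower} holds with
\[
\lambda_0=(\ell_0/2)^mw(R^-)\ge e^{-CK^2}w(R^-).
\]
Lemma~\ref{lem:negative} with $\varepsilon=1/(r-1)$ gives the inequality.

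Now consider $W$, the rectangle $R(0,0,L)$, any $r>1$ and any $\tau\ge0$. As in \eqref{eq:test}, the product in the statement is at least $\frac14\exp((\mu/4-\tau-2)L)$. This is unbounded in $L$ if $\tau<\mu/4-2=2^{-n-7}K-2$. For $\mu>8$, estimate \eqref{eq:test} shows that $W\in RH_\infty^+$ belongs to no class $A_r^+(\gamma)$.
\end{proof}

\end{document}
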